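\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\makeatletter
\renewcommand\@seccntformat[1]{}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathcal{C}}
\newcommand*{\X}{\mathcal{X}}
\newcommand*{\Y}{\mathcal{Y}}
\DeclareMathOperator{\patt}{patt}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\interior}{int}

\title{Planar convex codes can be straightened slab by slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Jeffs proved that any $n$ bounded convex sets in the plane, all closed or all open, can be traded for polygons that have the same intersection patterns and a bounded number of vertices. It follows that planar convex codes are decidable. We give a short proof of their theorem, in which the plane is cut into vertical slabs and boundary arcs are replaced by chords. One argument covers both closed and open sets, and it yields a smaller bound on the number of vertices.
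\end{abstract}

\section{Introduction}

\paragraph{Prelude.}
Draw several convex sets in the plane, and label each point with the list of sets that contain it. Only finitely many labels appear, but the picture may be intricate, since two convex curves can cross infinitely often. Can one always draw a simple picture with the same labels? Close approximation is not enough. If a disk is the union of two half-disks, and we inscribe a polygon in each of the three sets independently, then the first polygon may stick out of the other two and create a new label.

The set of labels is called a \emph{convex code}. Such codes were introduced, with motivation from neuroscience, by Curto, Itskov, Veliz-Cuba and Youngs~\cite{CIVY}. Chen, Frick and Shiu~\cite{CFS} asked whether they can be recognized by an algorithm. Bukh and Jeffs~\cite{BJ} showed that in the plane they can, because a simple picture always exists. The purpose of this note is to reprove their theorem by a direct construction.

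\paragraph{Convex codes.}
We follow the terminology of~\cite{BJ}. Let $\X=(X_1,\dots,X_n)$, with $n\ge1$, be a tuple of bounded convex subsets of $\R^2$. Put
\[
\patt_{\X}(p)=\{i\in[n]\mid p\in X_i\}
\qquad\text{and}\qquad
\code(\X)=\{\patt_{\X}(p)\mid p\in\R^2\}.
\]
We call $\patt_\X(p)$ the \emph{pattern} at $p$, and $\X$ a \emph{realization} of $\code(\X)$. A realization is \emph{closed} or \emph{open} if all of its sets are. The two notions lead to different classes of codes~\cite{LSW,CGIK}. A \emph{polygon} is the convex hull of a finite set, so it may be a segment, a point or empty.

\paragraph{Our results.}
We prove the main theorem of~\cite{BJ} in the following form.

\begin{theorem}\label{thm:main}
Let $\C\subseteq2^{[n]}$, and put $N=2n\,(|\C|+n^2+n-1)\,n!$.
\begin{enumerate}
\item If $\C$ has a closed realization in $\R^2$, then it is realized by polygons with at most $N$ vertices in all.
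\item If $\C$ has an open realization in $\R^2$, then it is realized by the interiors of polygons with at most $N$ vertices in all.
\end{enumerate}
Moreover, $N\le6^nn!$, and each of the two kinds of realizability is decidable.
\end{theorem}

The bounds in~\cite{BJ} are $6^nn!$ for closed realizations and $4\cdot6^n(n+1)!$ for open ones, whereas $N=O(n2^nn!)$ in both cases.

The proof in~\cite{BJ}, which is the only earlier one that we know, uses Zorn's lemma to obtain an inclusion-minimal realization. One local surgery shows that this realization is polygonal, an induction and a second surgery bound the number of vertices, and a further argument reduces open sets to closed ones. None of this is needed here. Our idea is that $n$ curves can be stacked in only $n!$ orders, so that whenever an order recurs we may skip ahead along chords. Step~1 makes this precise. Step~2 applies it in vertical slabs, separately to the upper and to the lower boundaries of the sets. Step~3 checks that the code has not changed.

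Several ingredients are borrowed. From~\cite{BJ} we take the plan of shrinking the sets while retaining one point of each pattern, and the final appeal to Tarski's theorem. That a computable vertex bound gives an algorithm goes back to Kunin, Lienkaemper and Rosen~\cite{KLR}. The patterns along a line depend only on the order of the boundary points on it; this fact is used in~\cite{boxes}, and in the vertical sweep by which Bukh and Jeffs prove their \emph{lower} bound. Cutting the plane into slabs is a standard device of computational geometry~\cite{DL}.

\paragraph{Sharpness.}
Realizing $\C$ by closed polygons takes at least $|\C|/8n$ vertices \cite[Theorem~2]{BJ}, and this can be exponential in~$n$. Whether a factorial is necessary is not settled here.

\section{Step 1: Replacing curves by broken lines}

Let $(g_i)_{i\in A}$ be a finite family of real numbers. Call $D\subseteq A$ a \emph{cut} of this family if $g_i<g_j$ for all $i\in D$ and $j\in A\setminus D$. The \emph{interpolant} of a function with \emph{nodes} $t_0<\dots<t_r$ agrees with the function at the nodes and is affine on each $[t_k,t_{k+1}]$. A few nodes suffice to interpolate a family of functions without creating a new cut; see Figure~\ref{fig:chords}.

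\begin{lemma}\label{lem:chords}
Let $g_1,\dots,g_m$ be continuous functions on $[a,b]$, where $a<b$. There are nodes $a=t_0<\dots<t_r=b$, with $r\le m!$, whose interpolants $G_1,\dots,G_m$ have the following property. If $D$ is a cut of $(G_i(x))_i$ for some $x\in[a,b]$, then $D$ is a cut of $(g_i(s))_i$ for some $s\in(a,b)$.
\end{lemma}

\begin{proof}
For each permutation $\pi$ of $[m]$, let
\[
S_\pi=\{t\in[a,b]\mid g_{\pi(1)}(t)\le\dots\le g_{\pi(m)}(t)\}.
\]
These $m!$ closed sets cover $[a,b]$. Start with $t_0=a$. Given $t_k<b$, some $S_\pi$ contains points to the right of $t_k$ and arbitrarily close to it, and so contains $t_k$. Put $t_{k+1}=\max S_\pi>t_k$. No permutation can be used twice, so we reach $b$ in at most $m!$ steps.

Let $D$ be a cut of $(G_i(x))_i$, where $x\in[t_k,t_{k+1}]$. We may assume that $d=|D|$ satisfies $0<d<m$. Both $t_k$ and $t_{k+1}$ lie in one $S_\pi$, so $G_{\pi(1)}\le\dots\le G_{\pi(m)}$ on $[t_k,t_{k+1}]$. Hence $D=\{\pi(1),\dots,\pi(d)\}$. The function $G_{\pi(d+1)}-G_{\pi(d)}$ is affine on this interval and positive at $x$, so it is positive at an endpoint $s$. Since $s$ is a node in $S_\pi$, the set $D$ is a cut of $(g_i(s))_i$. Strict inequalities persist near $s$, so we may move $s$ into $(a,b)$.
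\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\draw (0,0) node[below] {$a$} -- (5,0) node[below] {$b$};
\draw[dotted] (0,0) -- (0,2.7) (5,0) -- (5,2.7);
\draw[very thick] plot[domain=0:5,samples=80] (\x,{2.5-0.3*(\x-2.5)*(\x-2.5)+0.15*cos(108*\x)});
\draw[very thick,gray] plot[domain=0:5,samples=80] (\x,{2.5-0.3*(\x-2.5)*(\x-2.5)-0.15*cos(108*\x)});
\node at (2.5,-0.9) {\textbf{a)} Two curves};
\end{scope}
\begin{scope}[xshift=7cm]
\draw (0,0) node[below] {$t_0$} -- (5,0) node[below] {$t_2$};
\draw[dotted] (0,0) -- (0,2.7) (5,0) -- (5,2.7);
\draw[dotted] (4.167,0) node[below] {$t_1$} -- (4.167,2.7);
\draw[very thick] (0,0.775) -- (4.167,1.667) -- (5,0.475);
\draw[very thick,gray] (0,0.475) -- (4.167,1.667) -- (5,0.775);
\node at (2.5,-0.9) {\textbf{b)} Their interpolants};
\end{scope}
\end{tikzpicture}
\caption{The node $t_1$ is the last point at which the initial order holds.}\label{fig:chords}
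\end{figure}

\section{Step 2: Building the polygons}

Fix a closed or open realization $\X=(X_1,\dots,X_n)$ of $\C$. The \emph{shadow} of a set $S\subseteq\R^2$ is its projection to the $x$-axis, and its \emph{slice} at $x$ is $S(x)=\{y\mid(x,y)\in S\}$. If $X_i$ is nonempty, then
\begin{equation}\label{eq:graph}
\cl X_i=\{(x,y)\mid x\in I_i,\ f_i(x)\le y\le g_i(x)\},
\end{equation}
where $I_i$ is a compact interval, the \emph{floor} $f_i$ is convex, and the \emph{ceiling} $g_i$ is concave. The ceiling is upper semicontinuous by compactness and lower semicontinuous by concavity. So it is continuous on $I_i$, and so is the floor. In the open case $X_i$ is the interior of the set \eqref{eq:graph}, obtained by deleting the endpoints of $I_i$ and making both inequalities strict.

\paragraph{Slabs.}
For each nonempty $c\in\C$ choose a \emph{representative}, that is, a point with pattern~$c$. Let $T\subseteq\R$ consist of
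\begin{itemize}
\item the $x$-coordinates of the representatives, and
\item the endpoints of the shadows of the nonempty sets $X_i\cap X_j$, for $1\le i\le j\le n$.
\end{itemize}
Then $|T|\le|\C|-1+n(n+1)$. A \emph{gap} is an open interval between consecutive points of $T$, and its \emph{slab} is the part of the plane over it. The shadow of $X_i\cap X_j$ either contains a given gap or misses it. Call $i$ \emph{active} in a gap if the shadow of $X_i$ contains that gap.

\paragraph{Chords.}
On the closure of each gap, apply Lemma~\ref{lem:chords} to the ceilings of the active sets. Apply it a second time to their floors, which get their own nodes. The interpolants fit together into piecewise linear functions $G_i$ and $F_i$ on $I_i$ that agree with $g_i$ and $f_i$ on $T\cap I_i$. (If $I_i$ is a point, take $G_i=g_i$ and $F_i=f_i$.) An interpolant of a concave function is concave and does not exceed that function. Thus $G_i\le g_i$ is concave, and likewise $F_i\ge f_i$ is convex. Also $F_i\le G_i$, because $G_i-F_i$ is concave and is nonnegative at the endpoints of $I_i$. Hence
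\[
P_i=\{(x,y)\mid x\in I_i,\ F_i(x)\le y\le G_i(x)\}
\]
is a polygon. If $X_i$ is empty, let $P_i$ be empty. Define $\Y=(Y_1,\dots,Y_n)$ by $Y_i=P_i$ in the closed case and $Y_i=\interior P_i$ in the open case. Comparison with \eqref{eq:graph} gives
\begin{equation}\label{eq:agree}
Y_i\subseteq X_i,\qquad\text{and}\qquad Y_i(t)=X_i(t),\quad P_i(t)=(\cl X_i)(t)\quad\text{for all }t\in T.
\end{equation}

For nonempty $J,J'\subseteq\R$, write $J\prec J'$ if every point of $J$ is less than every point of $J'$. We identify a number $y$ with the set $\{y\}$. The choice of $T$ makes this relation between slices constant in each slab.

\begin{lemma}\label{lem:order}
Let $i$ and $j$ be active in a gap. For all $x$ and $z$ in this gap, the slices $Y_i(x)$ and $Y_j(x)$ are nonempty, and
\[
Y_i(x)\prec Y_j(x)\iff X_i(z)\prec X_j(z).
\]
\end{lemma}

\begin{proof}
Suppose first that the shadow of $X_i\cap X_j$ contains the gap. The set $X_i\cap X_j$ contains a representative $p$, as it contains the representative of the pattern of any of its points. Let $q$ and $q'$ be a leftmost and a rightmost point of its closure. All three points have $x$-coordinates in $T$, so $p\in Y_i\cap Y_j$ and $q,q'\in P_i\cap P_j$ by \eqref{eq:agree}. By convexity, the segments $pq$ and $pq'$ lie in $Y_i\cap Y_j$, except possibly for $q$ and $q'$. Hence $Y_i(x)$ meets $Y_j(x)$. Since $X_i(z)$ also meets $X_j(z)$, both sides of the equivalence are false. Taking $i=j$ shows that the slices are nonempty.

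Otherwise, the slices of $X_i$ and $X_j$ are disjoint throughout the gap. Their midpoints move continuously and never coincide, so the same slice is always the lower one. The nonempty subsets $Y_i(x)\subseteq X_i(x)$ and $Y_j(x)\subseteq X_j(x)$ inherit this order.
\end{proof}

\section{Step 3: Checking the code}

We first describe the positions that a point can occupy among intervals on a line.

\begin{lemma}\label{lem:line}
Let $(J_i)_{i\in A}$ be finitely many nonempty bounded intervals, all closed or all open, with endpoints $f_i\le g_i$. Let $D,E\subseteq A$. There is a $y\in\R$ with $D=\{i\mid J_i\prec y\}$ and $E=\{i\mid y\prec J_i\}$ if and only if
\begin{itemize}
\item[(a)] $J_i\prec J_j$ for all $i\in D$ and $j\in E$,
\item[(b)] $J_i\not\prec J_j$ for all $i\in A\setminus D$ and $j\in A\setminus E$,
\item[(c)] $D$ is a cut of $(g_i)_{i\in A}$, and
\item[(d)] $A\setminus E$ is a cut of $(f_i)_{i\in A}$.
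\end{itemize}
\end{lemma}

\begin{proof}
For closed intervals, the requirements on $y$ are
\[
y>g_i\ \ (i\in D),\qquad y\ge f_i\ \ (i\notin E),\qquad y\le g_i\ \ (i\notin D),\qquad y<f_i\ \ (i\in E).
\]
For open intervals, the strict and weak inequalities are interchanged. Such a system has a solution exactly when each lower bound is compatible with each upper bound. The four ways to pair a kind of lower bound with a kind of upper bound give (a)--(d).
\end{proof}

\begin{proposition}\label{prop:code}
The tuple $\Y$ realizes $\C$.
\end{proposition}

\begin{proof}
The representatives keep their patterns by \eqref{eq:agree}, and distant points have the empty pattern. So $\C\subseteq\code(\Y)$.

Conversely, let $p=(x,y)$ be any point. If $x$ lies in no gap, then either $x\in T$ or all slices at $x$ are empty, and so $\patt_\Y(p)=\patt_\X(p)$. Suppose then that $x$ lies in a gap, and let $A$ be the set of indices active there. The other sets miss the slab. Put
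\[
D=\{i\in A\mid Y_i(x)\prec y\},\qquad E=\{i\in A\mid y\prec Y_i(x)\},
\]
so that $\patt_\Y(p)=A\setminus(D\cup E)$. By Lemma~\ref{lem:line}, the slices of $\Y$ at $x$ satisfy (a)--(d). By the same lemma, this pattern belongs to $\C$ if the slices of $\X$ satisfy (a)--(d) at some point of the gap.

By Lemma~\ref{lem:order}, the slices of $\X$ satisfy (a) and (b) at every point of the gap, and the relation $\prec$ among them is the same at all of these points. By Lemma~\ref{lem:chords}, they satisfy (c) at some point $s$ of the gap, and (d) at some point $t$ of the gap. We are done unless (d) fails at $s$ and (c) fails at~$t$. In that event there are $i\in A\setminus E$, $j\in E$, $k\in D$ and $\ell\in A\setminus D$ with
\[
f_j(s)\le f_i(s)\qquad\text{and}\qquad g_\ell(t)\le g_k(t).
\]
Condition (a) gives $X_k(s)\prec X_j(s)$, so the first inequality gives $X_k(s)\prec X_i(s)$. Therefore $X_k(t)\prec X_i(t)$, and the second inequality gives $X_\ell(t)\prec X_i(t)$. This contradicts~(b).
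\end{proof}

\paragraph{Counting the vertices.}
If $P_i$ is nonempty, then each of $F_i$ and $G_i$ has at most $n!$ pieces in each of the $|T|-1$ gaps, and so has at most $|T|\,n!$ nodes. Every vertex of $P_i$ lies on one of these two graphs, over a node. Hence $P_1,\dots,P_n$ have at most $2n\,|T|\,n!\le N$ vertices in all. With Proposition~\ref{prop:code}, this proves both parts of Theorem~\ref{thm:main}.

The inequality $N\le6^nn!$ follows from $|\C|\le2^n$, $2n\le2^n$ and $2^n+n^2+n-1\le3^n$. The last of these is an equality for $n\le2$, and for $n\ge3$ it holds because $3^n-2^n\ge n2^{n-1}\ge n(n+1)$.

\paragraph{Deciding realizability.}
Tarski~\cite{Tarski} gave an algorithm that determines whether a first-order sentence in the language of ordered fields is true in~$\R$. Given $\C$, let the $i$th set be empty if $i$ lies in no member of $\C$. For every other $i$, introduce $N$ variable points, not necessarily distinct, and let the $i$th set be their convex hull (in the closed case) or the interior of their convex hull (in the open case). Membership in such a set is a first-order condition, and hence so is ``the pattern at $p$ is $c$''. Consider the sentence
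\[
\exists\,\text{(variable points)}\ \Bigl[\ \bigwedge_{c\in\C}\exists p\,\bigl(\patt(p)=c\bigr)\ \wedge\ \forall p\bigvee_{c\in\C}\bigl(\patt(p)=c\bigr)\Bigr].
\]
By the two parts of the theorem, it is true exactly when $\C$ has a planar realization of the required kind. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Epilogue: what is left open}

The factorial in Theorem~\ref{thm:main} comes only from Lemma~\ref{lem:chords}. Any better bound on $r$ there, even one valid only for concave functions, would carry over to the number of vertices.

The proof depends on the slices being intervals, each described by two numbers, so that only finitely many orders need to be considered. In $\R^3$ the slices are arbitrary planar convex sets, and we know no substitute for these orders. The questions of Bukh and Jeffs about polytopal realizations and decidability in dimension three and above are therefore untouched.

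\end{document}
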